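\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}
\title[Convergence of generalized Bernstein operators]{Convergence of generalized Bernstein operators on chains of Extended Chebyshev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U_0\subset U_1\subset\cdots$ be a chain of extended Chebyshev spaces, and let $B_n$ be the Bernstein operator of $U_n$ fixing $U_1=\langle f_0,f_1\rangle$. Aldaz, Kounchev and Render proved that $B_nf\ge B_{n+1}f\ge f$ for $(f_0,f_1)$-convex $f$, and asked when the limit is $f$. Every chain has the form $U_n=\ker (D-\lambda_n(x))\cdots(D-\lambda_0(x))$. Our first main result says that, given a non-decreasing sequence $M_n$, the operators $B_n$ converge to the identity for all chains with $|\lambda_n|\le M_n$ if and only if
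\[
\sum_n 1/M_n=\infty .
\]
The second gives upper and lower bounds of the same form for the worst rate of convergence when $M_n/n$ is non-decreasing. In particular, every chain with $\lambda_n=O(n)$ attains the rate of the classical Bernstein polynomials. For constant exponents, possibly complex, monotonicity can be dispensed with. For variable exponents it cannot.
\end{abstract}

\maketitle

\section{Introduction}

The classical Bernstein polynomials
\[
B_nf(x)=\sum_{k=0}^n f\Big(\frac kn\Big)\binom nk x^k(1-x)^{n-k}
\]
of a convex function $f$ decrease with $n$, and their limit is $f$. For any $f\in C[0,1]$ the error is at most a constant times $\omega(f,n^{-1/2})$, where $\omega$ is the modulus of continuity.

Aldaz, Kounchev and Render \cite{AKR} extended the first of these properties to \emph{extended Chebyshev spaces}, that is, to spaces $U_n\subset C^n[a,b]$ of dimension $n+1$ whose non-zero elements have at most $n$ zeros, counted with multiplicity. Such a space has a non-negative basis $p_{n,0},\dots,p_{n,n}$ in which $p_{n,k}$ vanishes to order $k$ at $a$ and to order $n-k$ at $b$. Suppose that $U_n=\langle f_0,\dots,f_n\rangle$ is an extended Chebyshev space for every $n$, with signs chosen so that $f_0>0$ and $f_1/f_0$ increases. By \cite[Lemma 5 and Corollary 7]{AKR}, for each $n\geq1$ there is a unique operator
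\[
B_nf=\sum_{k=0}^n f(t_{n,k})\,\alpha_{n,k}\,p_{n,k},\qquad \alpha_{n,k}>0,
\]
fixing $f_0$ and $f_1$, and its nodes satisfy $a=t_{n,0}<\dots<t_{n,n}=b$. By \cite[Theorems 15 and 19]{AKR},
\begin{equation}\label{mono}
B_nf\ge B_{n+1}f\ge f
\end{equation}
if $f$ is $(f_0,f_1)$-convex, i.e., if $f/f_0$ is a convex function of $f_1/f_0$. The conditions under which the limit in (\ref{mono}) equals $f$ are left as a question at the end of \cite[Section 3]{AKR}.

This question has been studied for several families of spaces. A sufficient condition for exponential polynomials, expressed through the basis functions, appears in \cite{AKRexp}. Mazure \cite{Ma} connected the operators with blossoms and proved convergence for certain M\"untz spaces. Ait-Haddou \cite{AH} showed that M\"untz's condition governs dimension elevation when the exponents are positive and increase to infinity, and Ait-Haddou and Mazure \cite{AHM1} extended Bernstein's theorem to M\"untz spaces on positive intervals. In \cite{AHM2} they proved, for general nested spaces, that $B_n$ converges exactly when dimension elevation does, and they applied this to the repeated integration of the kernel of an operator with constant coefficients. Rational spaces are treated in \cite{Re} and \cite{AHMR}. The latter paper shows that density of $\bigcup U_n$ does not imply convergence. As far as we know, all the explicit criteria in the literature concern special families of this kind.

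Here we give a criterion that applies to arbitrary chains. We take $[a,b]=[0,1]$, which is no restriction. If $W_j$ is the Wronskian of $f_0,\dots,f_j$, $W_{-1}=1$ and $D=d/dx$, then
\begin{equation}\label{fact}
U_n=\ker (D-\lambda_n)\cdots(D-\lambda_0),\qquad \lambda_j:=\frac{W_j'}{W_j}-\frac{W_{j-1}'}{W_{j-1}} .
\end{equation}
We call the functions $\lambda_j$ the \emph{exponents} of the chain. Let $1\le M_1\le M_2\le\cdots$ be numbers with $\max_{j\le n}\|\lambda_j\|_\infty\le M_n$. In Section 4 we prove that
\[
\sum_{n} \frac1{M_n}=\infty\quad\Longrightarrow\quad B_nf\to f\ \text{ uniformly, for every } f\in C[0,1],
\]
and that the implication fails for every sequence $M_n$ with convergent sum (Theorem \ref{conv}). No relation between different exponents is assumed, and no bound on their derivatives.

Section 5 deals with the rate. Suppose that $M_j/j$ is non-decreasing, and let $N$ be the least integer $\ge2$ with $\sum_{N<j\le n}1/M_j\le A$, where $A$ is a suitable absolute constant. Then (\ref{mono}) can be completed to
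\[
f\le B_{n+1}f\le B_nf\le f+Cf_0\,\omega(f/f_0,N^{-1/2}),
\]
with $C$ depending only on $M_2$. The underlying estimate is optimal apart from the values of the constants (Theorem \ref{rate}). If $M_j=O(j)$, then $N$ is comparable to $n$ and we obtain the classical rate.

In Section 6 we show that for exponential polynomials with bounded imaginary parts, as in \cite{AKRexp}, convergence is equivalent to M\"untz's condition, whatever the order of the exponents. One might then expect $\sum 1/(1+\|\lambda_n\|_\infty)=\infty$ to suffice for every chain. We disprove this. Two matters remain open: we do not characterize convergence for an individual chain with variable exponents, and we do not find the best value of $A$.

The proofs rest on a formula, derived in Section 2, which bounds the error of $B_n$ by the width of the second row of a random interlacing array. Section 3 shows that the rows of this array contract. Several ingredients have well known antecedents. Our coefficient functionals are those of de Boor and Fix \cite{dBF}, that is, blossoms, cf.\ \cite{Ma}. For the relation between unweighted arrays and polynomial splines see \cite{Ol}. Locating extreme points by evaluating a function outside the range of its zeros is in the spirit of the barrier method of \cite{MSS}.

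The letters $c$ and $C$ denote positive absolute constants from now on. Their values may change from line to line.

\section{Bernstein operators and dual functions}

\begin{definition}
{\rm A \emph{chain} is a sequence $U_n=\langle f_0,\dots,f_n\rangle$, $n\ge0$, of extended Chebyshev spaces over $[0,1]$ with $\dim U_n=n+1$. Given a sequence $\MM=(M_j)_{j\ge1}$ with $1\le M_1\le M_2\le\cdots$, the chain is \emph{of class} $\MM$ if $|\lambda_i|\le M_j$ on $[0,1]$ for all $j\ge1$ and $0\le i\le j$.}
\end{definition}

The functions of a chain are smooth and their Wronskians $W_j$ have no zeros. Conversely, every sequence of smooth real functions $\lambda_j$ defines a chain by (\ref{fact}); see \cite[Chapter XI]{KS}. We extend each $\lambda_j$ continuously to $\mathbb R$ by making it constant on either side of $[0,1]$. For $j\ge1$ let $w_j>0$ satisfy $w_j'/w_j=\lambda_j-\lambda_{j-1}$, and put
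\[
D_0u:=u/f_0,\qquad D_ju:=(D_{j-1}u)'/w_j .
\]
Then $u\in U_n$ if and only if $D_nu$ is constant.

Fix $n\ge2$ and write $t_k:=t_{n,k}$ and $b_k:=f_0(t_k)\alpha_{n,k}p_{n,k}$. Thus $B_nf=\sum_k D_0f(t_k)\,b_k$ and $\sum_k b_k=f_0$. We measure the error of $B_n$ by its second moment
\[
\sigma_n^2:=\max_{0\le x\le1}\ \sum_{k=0}^n (t_k-x)^2\,\frac{b_k(x)}{f_0(x)} .
\]
Since $|g(t)-g(x)|\le(1+(t-x)^2/\sigma_n^2)\,\omega(g,\sigma_n)$, we have
\begin{equation}\label{modulus}
|B_nf-f|\le 2f_0\,\omega(f/f_0,\sigma_n)\qquad\text{for all } f\in C[0,1].
\end{equation}

Next we introduce the dual functions. Let $v=(v_1,\dots,v_m)$ be a list of positive continuous functions on $\mathbb R$. Put $g_0:=1$ and, for $1\le i\le m$,
\[
g_i(x):=\int_0^x v_m(s_1)\int_0^{s_1}v_{m-1}(s_2)\cdots\int_0^{s_{i-1}}v_{m-i+1}(s_i)\,ds_i\cdots ds_1 .
\]
Let $L:=v_1^{-1}D\,v_2^{-1}D\cdots v_m^{-1}D$. We say that $\psi$ is \emph{monic for} $v$ if $L\psi=1$, or equivalently, if $\psi\in g_m+\langle g_0,\dots,g_{m-1}\rangle$. By Rolle's theorem, a non-zero element of $\langle g_0,\dots,g_{m-1}\rangle$ has fewer than $m$ zeros. So exactly one monic function vanishes at $m$ given points.

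An \emph{array with top row} $z=(z_1<\dots<z_{m+1})$ is a family $X=(X^j_i)_{1\le i\le j\le m}$ such that
\[
X_i^{j+1}\le X_i^j\le X_{i+1}^{j+1},\qquad\text{where } X^{m+1}:=z .
\]
Its $j$-th row is $X^j=(X^j_1,\dots,X^j_j)$. Integrating over all such arrays, we define
\begin{equation}\label{Z}
Z(v_1,\dots,v_m;z):=\int\prod_{j=1}^m\prod_{i=1}^j v_j(X_i^j)\,dX=\det\big(g_{i-1}(z_l)\big)_{i,l=1}^{m+1}.
\end{equation}
The last equality follows by induction on $m$, after subtracting from each column the preceding one. If all $v_j=1$, then $Z=\Delta(z)/\prod_{j\le m}j!$, where $\Delta$ is the Vandermonde determinant. By Cramer's rule, the monic function vanishing at $z_1<\dots<z_m$ is
\begin{equation}\label{cramer}
\psi(y)=\frac{\det\big(G(z_1),\dots,G(z_m),G(y)\big)}{Z(v_2,\dots,v_m;z)},\qquad G:=(g_0,\dots,g_m)^T.
\end{equation}

For $z=(z_1<\dots<z_n)$, let $\psi_z$ be the function that is monic for $(w_1,\dots,w_n)$ and vanishes on $z$. Put $\psi_{z,n}:=\psi_z$ and $\psi_{z,j-1}:=\psi_{z,j}'/w_j$, so that $\psi_{z,0}=1$. Let $\PP_z$ be the probability measure on arrays with top row $z$ whose density is
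\[
\frac1{Z(w_2,\dots,w_n;z)}\prod_{j=1}^{n-1}\prod_{i=1}^j w_{j+1}(X_i^j),
\]
and let $\EE_z$ be the corresponding expectation. Almost surely all rows are strictly increasing. The product form of the density gives the \emph{Markov property}: conditionally on the rows $X^j,\dots,X^n$, the rows below $X^j$ have law $\PP_{X^j}$.

\begin{lemma}\label{average}
For $1\le j\le n$ we have $\psi_{z,j}=\EE_z\,\psi_{X^j}$.
\end{lemma}

\begin{proof}
By the Markov property it is enough to consider $j=n-1$. Both sides are monic for $(w_1,\dots,w_{n-1})$. The left side has integral zero against $w_n$ over each of the intervals $[z_i,z_{i+1}]$. So does the right side. Indeed, $X^{n-1}$ has density proportional to $Z(w_2,\dots,w_{n-1};x)\prod_l w_n(x_l)$ on $\prod_l[z_l,z_{l+1}]$, so by (\ref{cramer}) the integral in question is a multiple of a determinant with two equal columns. Hence the difference of the two sides has $n-1$ zeros, and it vanishes identically.
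\end{proof}

Let $\Psi_k$ be the function that is monic for $(w_1,\dots,w_n)$ and has a zero of order $n-k$ at $0$ and a zero of order $k$ at $1$. Define $\Psi_{k,j}$ in the same way as $\psi_{z,j}$. Hermite interpolation in an extended Chebyshev space depends continuously on the points. Therefore $\psi_{z,j}\to\Psi_{k,j}$ when $z_1,\dots,z_{n-k}\to0$ and the remaining points tend to $1$, all within $[0,1]$.

\begin{proposition}\label{dual}
We have $\Psi_{k,1}(t_k)=0$ for $k=0,\dots,n$. If $D_2u=1$, then
\begin{equation}\label{error}
B_nu-u=-\sum_{k=0}^n\Psi_{k,2}(t_k)\,b_k .
\end{equation}
\end{proposition}

\begin{proof}
For $u\in U_n$ put $[u]_k:=\sum_{j=0}^n(-1)^jD_ju\cdot\Psi_{k,j}$. The derivative of this sum telescopes to zero, so $[u]_k$ is a constant. At $0$ only the terms with $j\le k$ are present, whence $[b_i]_k=0$ for $i>k$. At $1$ only those with $j\le n-k$ are present, whence $[b_i]_k=0$ for $i<k$. Since $[f_0]_k=1$ and $f_0=\sum b_i$, we get $[b_k]_k=1$. Thus $u=\sum_k[u]_kb_k$.

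Now $B_nf_1=f_1$ means that $[f_1]_k=D_0f_1(t_k)$. Evaluating $[f_1]_k$ at $t_k$, and noting that $D_1f_1$ is a non-zero constant, we obtain $\Psi_{k,1}(t_k)=0$. If $D_2u=1$, evaluation at $t_k$ then gives $[u]_k=D_0u(t_k)+\Psi_{k,2}(t_k)$, which is (\ref{error}).
\end{proof}

For a row $x$ we denote by $\bar x$ the mean of its entries, and by $\delta(x)$ its \emph{width}, the difference between its last and first entries.

\begin{corollary}\label{reduce}
For a chain of class $\MM$,
\[
\sigma_n^2\le 2e^{4M_2}\sup_z\EE_z\,\delta(X^2)^2,
\]
where the supremum is over $0\le z_1<\dots<z_n\le1$.
\end{corollary}

\begin{proof}
Fix $x$, and let $u\in U_2$ have a double zero at $x$ and satisfy $D_2u=1$. Then $D_0u(t)\ge\frac12\min w_1\min w_2\,(t-x)^2$, with extrema taken over $[0,1]$. On the other hand, $\psi_{X^2}$ is negative only between its two zeros, and integrating twice we see that $-\psi_{X^2}\le\max w_1\max w_2\,\delta(X^2)^2$. By Lemma \ref{average} and passage to the limit,
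\[
-\Psi_{k,2}\le\max w_1\max w_2\,\sup_z\EE_z\delta(X^2)^2 .
\]
Evaluate (\ref{error}) at $x$ and use $\max w_j/\min w_j\le e^{2M_2}$ for $j=1,2$.
\end{proof}

\section{Contraction of interlacing arrays}

In this section $\lambda_1,\dots,\lambda_n$ are continuous functions on $\mathbb R$ with $|\lambda_j|\le M$. This assumption is preserved by translation and reflection of the variable. Multiplying a weight by a constant does not change $\PP_z$, so wherever we place the origin we may and do assume that $w_j(0)=1$.

\begin{lemma}\label{order}
If $\tilde z_i\le z_i$ for all $i$, then $\EE_{\tilde z}F\le\EE_zF$ for every bounded measurable function $F$ that increases with each entry of the array.
\end{lemma}

\begin{proof}
By Preston's theorem \cite{Pr}, the conclusion holds for any two probability densities $\rho,\tilde\rho$ on a Euclidean space that satisfy $\rho(X\vee\tilde X)\tilde\rho(X\wedge\tilde X)\ge\rho(X)\tilde\rho(\tilde X)$. If $X$ and $\tilde X$ are arrays with top rows $z$ and $\tilde z$, then so are their entrywise maximum and minimum, and the two sides are equal. Otherwise the right side is zero.
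\end{proof}

\begin{lemma}\label{weights}
If $2\le p\le p'\le n$ and $-\ell\le s_{p'}\le\dots\le s_p\le\ell$, then
\[
\Big|\sum_{j=p}^{p'}\log w_j(s_j)\Big|\le4M\ell .
\]
Consequently, if $v=(1,\dots,1,w_p,\dots,w_n)$ has length $m$ and the top row lies in $[-\ell,\ell]$, then the integrand in (\ref{Z}) lies between $e^{-4mM\ell}$ and $e^{4mM\ell}$. The number of ones may be zero.
\end{lemma}

\begin{proof}
The sum equals
\[
\int_0^{s_{p'}}\lambda_{p'}+\sum_{j=p}^{p'-1}\int_{s_{j+1}}^{s_j}\lambda_j-\int_0^{s_p}\lambda_{p-1},
\]
and the middle intervals do not overlap. For the second assertion, split the array into the $m$ monotone sequences $X_i^m\le\dots\le X_i^i$.
\end{proof}

The factor in Lemma \ref{weights} is of size $e^{Cn^2}$ when $M\ell$ is comparable to $n$. That is too crude to control a single entry of the array. The next lemma gets around this by sharing the loss among many points.

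\begin{lemma}\label{lower}
Let $n=qr$ with integers $q\ge2$ and $r\ge1$, and let $Y>0$ satisfy $MY\le r/q$. Let $z'=(z_2<\dots<z_n)$ lie in $(-Y,Y)$, and let $\psi$ be monic for $(w_2,\dots,w_n)$ and vanish on $z'$. Then there is a point $y\in[-2Y,-Y]$ with
\[
|\psi(y)|\ge(2e^{28}q)^{-r}\,\frac{\Pi(y)}{(n-1)!},\qquad\text{where }\ \Pi(y):=\prod_{i=2}^n(z_i-y).
\]
\end{lemma}

\begin{proof}
Put $m:=n-1$ and $y_l:=-2Y+lY/r$ for $1\le l\le r$. Let $L$ be the operator of the list $(w_2,\dots,w_n)$. Prefix $r-1$ ones to this list. The functions $g_0,\dots,g_m$ do not change, and $Lg_{m+i}=x^i/i!$ for $0\le i<r$. Subtracting from $g_{m+i}$ an element of $\langle g_0,\dots,g_{m-1}\rangle$, we obtain a function $h_i$ that vanishes on $z'$. The determinant (\ref{Z}) becomes block triangular, so
\[
\big|\det(h_i(y_l))\big|=\frac{Z(1,\dots,1,w_2,\dots,w_n;y_1,\dots,y_r,z')}{Z(w_3,\dots,w_n;z')} .
\]
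Apply Lemma \ref{weights} with $\ell=2Y$ to the numerator and the denominator. The two lists have total length less than $3n$, and $nMY\le r^2$. Hence
\begin{equation}\label{detlow}
\big|\det(h_i(y_l))\big|\ge e^{-24r^2}\,\frac{\Delta(y_1,\dots,y_r)\prod_l\Pi(y_l)}{\prod_{i<r}(m+i)!}.
\end{equation}

To bound the determinant from above, put $\kappa:=h_i(y_l)/\psi(y_l)$. The function $h_i-\kappa\psi$ has $m+1$ zeros in $[-2Y,2Y]$. By Rolle's theorem $L(h_i-\kappa\psi)=x^i/i!-\kappa$ has a zero there, so $|\kappa|\le(2Y)^i/i!$. Expanding the determinant, we get
\begin{equation}\label{detup}
\big|\det(h_i(y_l))\big|\le r!\,\prod_l|\psi(y_l)|\,\prod_{i<r}\frac{(2Y)^i}{i!}.
\end{equation}
Since $\Delta(y_1,\dots,y_r)=\prod_{i<r}i!\,(Y/r)^i$, (\ref{detlow}) and (\ref{detup}) give
\[
\prod_{l=1}^r\frac{m!\,|\psi(y_l)|}{\Pi(y_l)}\ge\frac{e^{-24r^2}}{r!}\prod_{i<r}\frac{i!}{(2r)^i}\binom{m+i}{i}^{-1}\ge(2e^{28}q)^{-r^2}.
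\]
Here we used $r!\le e^{r^2}$, $(2r)^i/i!\le e^{2r}$ and $\binom{m+i}{i}\le\binom{2n}{r}\le(2eq)^r$. At least one of the $r$ factors on the left is therefore as large as claimed.
\end{proof}

\begin{proposition}\label{edge}
The following holds for every sufficiently large integer $q$. Let $n=qr$ with an integer $r\ge1$, and let $z=(z_1<\dots<z_n)$. If $\delta(z)\le d$ and $Md\le q^{-5/2}n$, then
\[
\PP_z\big(X_1^r\le\bar z-q^{-9/20}d\big)\le e^{-r}\quad\text{and}\quad\PP_z\big(X_r^r\ge\bar z+q^{-9/20}d\big)\le e^{-r}.
\]
\end{proposition}

\begin{proof}
By reflection it suffices to prove the first inequality, and by translation we may assume that $\bar z=0$. Put $Y:=q^{1/2}d$ and $\eta:=q^{-9/20}d$. Then $|z_i|\le d\le Y/2$ and $MY\le r/q$. Let $z'=(z_2,\dots,z_n)$, and take $\psi$ and $y$ from Lemma \ref{lower}. Write $T:=-y\in[Y,2Y]$. By Lemma \ref{order}, replacing $z_1$ by $y$ can only increase the probability $P$ of the event $X_1^r\le-\eta$.

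Consider an array with top row $(y,z')$ for which this event occurs. The first entries of its rows satisfy
\[
y\le X_1^{n-1}\le\dots\le X_1^r\le-\eta,\qquad y\le X_1^{r-1}\le\dots\le X_1^1\le d,
\]
and by Lemma \ref{weights} the product of their weights is at most $e^{8MY}\le e^{8r}$. The remaining entries form an array with top row $z'$ and weights $w_3,\dots,w_n$. Dropping the constraints between the two groups of entries, and using (\ref{cramer}), we obtain
\begin{align*}
P&\le e^{8r}\,\frac{(T-\eta)^{n-r}}{(n-r)!}\,\frac{(T+d)^{r-1}}{(r-1)!}\,\frac{Z(w_3,\dots,w_n;z')}{Z(w_2,\dots,w_n;y,z')}\\
&= e^{8r}\,\frac{(T-\eta)^{n-r}(T+d)^{r-1}}{(n-r)!\,(r-1)!\,|\psi(y)|}.
\end{align*}
Since $z_1\le0$, $\sum z_i=0$ and $\log(1+s)\ge s-s^2$ for $|s|\le1/2$,
\[
\Pi(y)\,T^{1-n}\ge\prod_{i=1}^n(1+z_i/T)\ge e^{-nd^2/Y^2}=e^{-r}.
\]
Moreover $\binom{n-1}{r-1}\le(eq)^r$ and $(1+d/T)^{r-1}\le e^r$, while
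\[
(1-\eta/T)^{n-r}\le e^{-n\eta/(4Y)}=\exp(-q^{1/20}r/4).
\]
Lemma \ref{lower} now yields $P\le\big(Cq^2\exp(-q^{1/20}/4)\big)^r$, which is at most $e^{-r}$ for large $q$.
\end{proof}

We fix once and for all an integer $q$ for which Proposition \ref{edge} holds and
\begin{equation}\label{q}
q^{-9/20}\le\tfrac1{12},\qquad(2q^{-9/20})^{5/2}+2e^{-q}\le q^{-11/10}.
\end{equation}
Thus $q$ is an absolute constant. A row that is too wide for Proposition \ref{edge} still contracts by a definite amount.

\begin{corollary}\label{shrink}
Let $n=qr$, let $z=(z_1<\dots<z_n)$, and put
\[
h:=\min\{\delta(z)/2,\ q^{-5/2}n/M\}.
\]
Then $\PP_z\big(\delta(X^r)\le\delta(z)-h/4\big)\ge1-e^{-r}$.
\end{corollary}

\begin{proof}
Reflecting if necessary, we may assume that at least half of the $z_i$ are $\ge z_1+\delta(z)/2$. The numbers $\min\{z_i,z_1+h\}$ then have mean at least $z_1+h/2$. Lowering the repeated ones slightly, we get a strictly increasing row $\tilde z\le z$ in $[z_1,z_1+h]$ with mean at least $z_1+h/3$. Apply Proposition \ref{edge} to $\tilde z$ with $d=h$. By (\ref{q}) and Lemma \ref{order}, $\PP_z(X_1^r\le z_1+h/4)\le e^{-r}$. Finally, $X_r^r\le z_n$.
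\end{proof}

\section{Convergence of Bernstein operators}

We can now state and prove the first main result.

\begin{theorem}\label{conv}
For every chain of class $\MM$ and every $n\ge2$,
\begin{equation}\label{quant}
\sigma_n^2\le Ce^{4M_2}\Big(\sum_{j=1}^n\frac1{M_j}\Big)^{-c}.
\end{equation}
Moreover, the following statements are equivalent:

{\rm a)} $\sum_j1/M_j=\infty$.

{\rm b)} For every chain of class $\MM$ and every $f\in C[0,1]$, $B_nf\to f$ uniformly.

{\rm c)} For every chain of class $\MM$, $\bigcup_nU_n$ is dense in $C[0,1]$.
\end{theorem}

\begin{proof}
Let $z$ be a row of $n$ points in $[0,1]$, and define $I$ by $q^I\le n<q^{I+1}$. For $1\le i\le I$ put
\begin{equation}\label{scales}
\delta_i:=\delta(X^{q^i}),\qquad h_i:=q^{i-5/2}/M_{q^i}.
\end{equation}
By interlacing, $\delta(X^2)\le\delta_1\le\dots\le\delta_I\le1$. The law $\PP_{X^{q^i}}$ involves only exponents of index at most $q^i$. Hence the Markov property and Corollary \ref{shrink} give, for $2\le i\le I$,
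\[
\EE_z\delta_{i-1}\le\EE_z\big(\delta_i-\tfrac18\min\{\delta_i/2,h_i\}\big)\le\big(1-\tfrac18\min\{\tfrac12,h_i\}\big)\,\EE_z\delta_i .
\]
Since $M_j$ is non-decreasing,
\[
\min\{\tfrac12,h_i\}\ge q^{-5/2}\frac{q^i}{q^i+M_{q^i}}\ge q^{-7/2}\sum_{q^i\le j<q^{i+1}}\frac1{j+M_j}.
\]
Let $S:=\sum_{j=1}^n1/(j+M_j)$. The terms with $j<q^2$ contribute at most $q^2$ to $S$, so
\[
\EE_z\delta(X^2)^2\le\EE_z\delta(X^2)\le Ce^{-cS}.
\]
(For $n<q^2$ this is trivial.) Next, for $j\le n$,
\[
S\ge\sum_{i=1}^j\frac1{i+M_j}\ge\log\frac{j+1+M_j}{1+M_j}\ge\log\frac{j+M_j}{2M_j}.
\]
Thus $1/M_j\le2e^S/(j+M_j)$, and $\sum_{j\le n}1/M_j\le2Se^S\le2e^{2S}$. Now (\ref{quant}) follows from Corollary \ref{reduce}.

By (\ref{quant}) and (\ref{modulus}), a) implies b). Clearly b) implies c). For the last implication we use the classical necessity half of M\"untz's theorem, see \cite{LK}: if $\mu_j\in\mathbb C$ and $\sum1/(1+|\mu_j|)<\infty$, then some non-zero measure on $[0,1]$ annihilates $\ker\prod_{j\le n}(D-\mu_j)$ for every $n$. If a) fails, this shows that the chain with $\lambda_0=0$ and $\lambda_j=M_j$ for $j\ge1$ violates c).
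\end{proof}

In particular, under condition a) the decreasing sequence (\ref{mono}) has limit $f$ for every continuous $(f_0,f_1)$-convex function $f$.

\section{The rate of convergence}

Estimate (\ref{quant}) requires no regularity of $\MM$, but it is weak for the usual sequences. For $a>0$ and $n\ge2$, let $N_a(n)$ be the least integer $N\ge2$ such that
\[
\sum_{j=N+1}^n\frac1{M_j}\le a .
\]

\begin{theorem}\label{rate}
There are absolute constants $A,c,C>0$ such that, if $M_j/j$ is non-decreasing, then for all $n\ge2$
\[
\frac{c}{N_{1/10}(n)}\le\sup\sigma_n^2\le\frac{Ce^{4M_2}}{N_A(n)},
\]
where the supremum is taken over all chains of class $\MM$.
\end{theorem}

Iterating Proposition \ref{edge} would lose a power of $N_A(n)$. To avoid this we also follow the variance $V(x):=r^{-1}\sum_i(x_i-\bar x)^2$ of a row $x=(x_1,\dots,x_r)$.

\begin{lemma}\label{variance}
Under the assumptions of Section 3, if $z$ has $n$ entries, $d=\delta(z)$ and $1\le r<n$, then
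\[
\EE_zV(X^r)\le\frac rn\,V(z)+Cd^2\Big(\frac{Md}r\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Assume that $\bar z=0$, and put $F:=r^{-1}\sum_i(X_i^r)^2\ge V(X^r)$. Let $\EE^0$ denote expectation for the uniform distribution on arrays with top row $z$. We use two known facts about a Haar distributed unitary $n\times n$ matrix $Q$. First, under the uniform distribution $X^r$ has the law of the spectrum of the upper left $r\times r$ block $H_r$ of $H=Q\operatorname{diag}(z)Q^*$, see \cite{Ba}. Second, if a real function $\Phi(Q)$ is $K$-Lipschitz for the Hilbert--Schmidt norm, then $\log\EE e^{t(\Phi-\EE\Phi)}\le Ct^2K^2/n$ for all $t>0$, see \cite{MM}.

The vector $(|Q_{il}|^2)_l$ is uniformly distributed on the simplex, so $\EE|H_{ii}|^2=V(z)/(n+1)$. By symmetry and $\|H\|_{HS}^2=nV(z)$, we have $\EE|H_{ij}|^2=nV(z)/(n^2-1)$ for $i\ne j$. Hence
\[
\EE^0F=\frac1r\,\EE\|H_r\|_{HS}^2=\frac{rn-1}{n^2-1}\,V(z)\le\frac rn\,V(z).
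\]
Furthermore $\|H_r\|_{HS}\le d\sqrt r$, and $Q\mapsto H$ is $2d$-Lipschitz. Therefore $Q\mapsto\|H_r\|_{HS}^2/r$ is Lipschitz with constant $4d^2/\sqrt r$. By Lemma \ref{weights}, the density of $\PP_z$ with respect to the uniform distribution is at most $e^{8nMd}$. Jensen's inequality gives
\[
t\,(\EE_zF-\EE^0F)\le\log\EE_ze^{t(F-\EE^0F)}\le8nMd+\frac{Ct^2d^4}{nr}.
\]
Divide by $t$ and minimize over $t>0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{rate}]
Put $A:=q+8q^{7/2}$ and $N:=N_A(n)$. By Corollary \ref{reduce} we have to show that $\EE_z\delta(X^2)^2\le C/N$. We may assume that $N\ge q^2$. Define $p$ by $q^p\le N<q^{p+1}$, and keep the notation (\ref{scales}). By hypothesis $M_j\ge j$, and $1\ge h_1\ge h_2\ge\cdots$.

We first descend to row $q^p$. The minimality of $N$ gives $\sum_{j=N}^n1/M_j>A$, and the terms with $j<q^{p+1}$ contribute at most $q$. Hence
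\[
\sum_{i=p+1}^Ih_i\ge q^{-7/2}\sum_{j=q^{p+1}}^n\frac1{M_j}>8 .
\]
By Corollary \ref{shrink}, outside an event of probability at most $\sum_{i>p}e^{-q^{i-1}}\le C/N$ we have
\[
\delta_{i-1}\le\delta_i-\tfrac14\min\{\delta_i/2,h_i\}\qquad\text{for all } p<i\le I.
\]
These inequalities force $\delta_p\le h_p$. For otherwise $\delta_i>h_i$ for all $i>p$, and the total decrease would be at least $\sum_{i>p}h_i/8>1$.

It remains to bound the conditional expectation of $\delta(X^2)^2$, given a row $X^{q^p}$ with $\delta_p\le h_p$. Denote this conditional expectation by $\EE$. For $2\le i\le p$ we have $\delta_i\le h_p\le h_i$, so Proposition \ref{edge} applies to row $q^i$ with $d=\delta_i$. By (\ref{q}), $\EE\delta_{i-1}^{5/2}\le q^{-11/10}\EE\delta_i^{5/2}$, and thus
\[
\EE\delta_i^{5/2}\le q^{-11(p-i)/10}h_p^{5/2}.
\]
Let $V_i:=V(X^{q^i})$. Since $M_{q^i}/q^{i-1}\le1/h_i\le1/h_p$ and $h_p\le 1$, Lemma \ref{variance} yields
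\[
\EE V_{i-1}\le q^{-1}\EE V_i+Ch_p^{-1/2}\,\EE\delta_i^{5/2}\le q^{-1}\EE V_i+Cq^{-11(p-i)/10}.
\]
Multiply by $q^{p-i+1}$ and sum over $2\le i\le p$. The error terms form a convergent geometric series, so $q^{p-1}\EE V_1\le V_p+C\le C$. Since $\delta(X^2)^2\le\delta_1^2\le2qV_1$, we conclude that $\EE\delta(X^2)^2\le C/N$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{rate}]
Let $N:=N_{1/10}(n)$. Take the constant exponents $\lambda_j:=j$ for $0\le j\le N$ and $\lambda_j:=M_j$ for $j>N$. They increase strictly and define a chain of class $\MM$, with $f_0=1$ and $w_j=e^{(\lambda_j-\lambda_{j-1})x}$. We claim that
\begin{equation}\label{nodes}
e^{t_k}\ge e\prod_{i=k+1}^n\Big(1-\frac1{\lambda_i}\Big)\qquad\text{for }1\le k\le n .
\end{equation}
(The right side is a node of the Hirschman--Widder operator \cite{HW}.)

By Lemma \ref{average}, $\psi_{z,1}(x)=e^x-R(z)$, where $R(z):=\EE_ze^{X_1^1}$. By Lemma \ref{order}, $R$ increases with each $z_i$. Write $e^{-\lambda_nx}\psi_z=\sum_{j=0}^nc_je^{-\lambda_jx}$. Applying $\prod_{i=2}^n(D+\lambda_i)$ to this function gives $e^{-x}\psi_{z,1}$. Hence, by Cramer's rule,
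\[
R(z)=-\frac{c_1}{c_0}\prod_{i=2}^n\Big(1-\frac1{\lambda_i}\Big),\qquad-\frac{c_1}{c_0}=\frac{\det(e^{-\lambda_jz_l})_{j\ne1}}{\det(e^{-\lambda_jz_l})_{j\ne0}} .
\]
As $z_1\to-\infty$, the last quotient tends to the same quotient with $z_1$ and $\lambda_n$ deleted. Send $z_1,\dots,z_{n-k}$ to $-\infty$ in turn, which decreases $R$, and then let the other $k$ points tend to $1$. A sum $\sum_{j\le k}c_je^{-\lambda_jx}$ with a $k$-fold zero at $1$ has $c_j$ proportional to $e^{\lambda_j}/\prod_{i\le k,\,i\ne j}(\lambda_j-\lambda_i)$. So the quotient tends to $e\prod_{i=2}^k(1-1/\lambda_i)^{-1}$. By Proposition \ref{dual}, $R(z)\to e^{t_k}$ when $\psi_z\to\Psi_k$, and (\ref{nodes}) follows.

For $k^*:=\lceil N/2\rceil$, (\ref{nodes}) gives $e^{t_{k^*}}\ge e\cdot\frac12\cdot\frac9{10}$, so $t_{k^*}>1/5$.

Since $w_1=\dots=w_N=e^x$, the function $\Psi_{k,N}$ is a polynomial of degree $N$ in $y=e^x$, and $\Psi_{k,N-1},\Psi_{k,N-2},\dots$ are its derivatives with respect to $y$. Its roots are real by Rolle's theorem. If they have mean $\bar y$ and variance $V$, then
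\[
\Psi_{k,1}=y-\bar y,\qquad\Psi_{k,2}=\frac{(y-\bar y)^2}2-\frac V{2(N-1)} .
\]
Thus $\bar y=e^{t_k}$ and $-\Psi_{k,2}(t_k)=V/(2N-2)\ge0$. If $k\le k^*$, then $N-k\ge N/3$ of the roots equal $1$. In that case $V\ge t_k^2/3$, so $-\Psi_{k,2}(t_k)\ge t_k^2/(6N)$.

Now let $x=1/10$. We may assume that $\sigma_n^2\le1/800$. By Chebyshev's inequality, $\sum b_k(x)\ge1/2$ when the sum is taken over those $k$ with $|t_k-x|<1/20$. These indices satisfy $k<k^*$ and $t_k>1/20$. Applying (\ref{error}) to $u(t)=(e^t-e^x)^2/2$, we obtain
\[
\frac{e^2}2\,\sigma_n^2\ge B_nu(x)\ge\frac1{4800\,N}.\qedhere
\]
\end{proof}

\begin{corollary}
Let $K\ge1$. If $|\lambda_j|\le K\max\{j,1\}$ for all $j$, then
\[
|B_nf-f|\le e^{CK}f_0\,\omega(f/f_0,n^{-1/2})\qquad\text{for all } f\in C[0,1]\text{ and }n\ge2 .
\]
\end{corollary}

\begin{proof}
For $M_j=Kj$ we have $N_A(n)+1\ge(n+1)e^{-AK}$. Apply Theorem \ref{rate} and (\ref{modulus}).
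\end{proof}

The corollary applies, for instance, whenever the functions $w_j'/w_j$ are uniformly bounded. The order $n^{-1/2}$ cannot be improved, as the polynomial case shows. For $M_j=j\log(ej)$, Theorem \ref{rate} places the worst value of $\sigma_n$ between two negative powers of $n$.

\section{Exponential polynomials and variable exponents}

Let $\mu_0,\mu_1$ be real and let $\mu_2,\mu_3,\dots$ be complex numbers, with
\[
\beta:=\sup_j|\operatorname{Im}\mu_j|<\pi .
\]
Suppose that for infinitely many $n$ the list $(\mu_0,\dots,\mu_n)$ is closed under conjugation, with multiplicities. For these $n$, let $E_n$ be the space of real solutions of $\prod_{j\le n}(D-\mu_j)u=0$ on $[0,1]$. Let $B_n$ be the Bernstein operator of $E_n$ fixing $E_1$, constructed in \cite{AKRexp}. For real exponents the next result should be compared with the theorems on M\"untz spaces in \cite{AH} and \cite{AHM1}, and we claim no priority for that case.

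\begin{theorem}
We have $B_nf\to f$ uniformly for every $f\in C[0,1]$ if and only if $\sum_j1/(1+|\mu_j|)=\infty$.
\end{theorem}

\begin{proof}
Necessity follows from the result of \cite{LK} quoted in Section 4. For sufficiency, fix $n$ and rearrange $\mu_2,\dots,\mu_n$ by increasing modulus, keeping conjugate pairs adjacent. This changes neither $E_n$ nor, by uniqueness, $B_n$. For a pair $\alpha\pm i\gamma$, put $\theta(x):=\gamma\tan\gamma(x-\frac12)$. Then
\[
(D-\alpha)^2+\gamma^2=(D-\alpha-\theta)(D-\alpha+\theta).
\]
So $E_1$ and $E_n$ are the members $U_1$ and $U_n$ of a chain with $|\lambda_j|\le|\mu_j|+\beta\tan(\beta/2)$ for $j\le n$ and $\lambda_j=0$ for $j>n$. In the new order we may take
\[
M_1:=1+|\mu_0|+|\mu_1|+\beta\tan(\beta/2),\qquad M_j:=M_1+|\mu_j|\quad(2\le j\le n).
\]
The number $M_2$ stays bounded as $n\to\infty$, while $\sum_{j\le n}1/M_j\to\infty$. By (\ref{quant}), $\sigma_n\to0$.
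\end{proof}

Variable exponents cannot be rearranged, and the corresponding statement is false for them. In fact, an arbitrarily sparse set of non-zero exponents can destroy convergence. Thus the monotonicity of $\MM$ in Theorem \ref{conv} cannot be dropped.

\begin{proposition}
For every infinite set $J\subset\{2,3,\dots\}$ there is a chain with $\lambda_j=0$ for all $j\notin J$, such that $\bigcup_nU_n$ is not dense in $C[0,1]$.
\end{proposition}

\begin{proof}
Call $g\in C^\infty[0,1]$ \emph{admissible} if it vanishes to infinite order at both endpoints and if, near each endpoint, $g$ and all its iterated integrals from that endpoint change sign infinitely often. Such functions exist. Near $0$ one may take $\operatorname{Im}e^{-(1+i)/x}$, since the $k$-fold integral of $e^{-(1+i)/x}$ is $(1+i)^{-k}x^{2k}e^{-(1+i)/x}(1+O(x))$. Near $1$ one may take its mirror image.

We shall construct admissible functions $\phi_{-1},\phi_0,\phi_1,\dots$ and smooth exponents with $(D+\lambda_j)\phi_j=\phi_{j-1}$. Integration by parts then shows that $\int_0^1\phi_{-1}u=0$ for every $u\in\bigcup U_n$.

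If an admissible function is orthogonal to the polynomials of degree less than $m$, then its first $m$ iterated integrals from $0$ are admissible. So it allows $m$ further steps with exponent $0$. We start with such a function $\phi_{-1}$, for $m=\min J$; it is obtained by modifying any admissible function away from the endpoints. For the steps $j\in J$ it is enough to prove the following claim: given an admissible $g$ and $m\ge1$, there are a smooth $\lambda$ and an admissible $h$, orthogonal to the polynomials of degree less than $m$, with $h'+\lambda h=g$.

Choose points $\zeta_0<\dots<\zeta_m$ in $(0,1)$ at which $g$ takes non-zero values of alternating sign. Choose $x_0\in(0,\zeta_0)$ and $x_1\in(\zeta_m,1)$ such that
\[
g(\zeta_0)\int_0^{x_0}g<0\qquad\text{and}\qquad g(\zeta_m)\int_{x_1}^1g<0 .
\]
Define $h:=\int_0^xg$ near $[0,x_0]$, $h:=\int_1^xg$ near $[x_1,1]$, and $h:=\int_{\zeta_i}^xg$ near each $\zeta_i$. The signs are compatible, so $h$ extends to a smooth function whose only zeros in $[x_0,x_1]$ are the $\zeta_i$.

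Consider the smooth functions $\chi$ with compact support in $(x_0,x_1)\setminus\{\zeta_0,\dots,\zeta_m\}$ and $\chi h\ge0$. Their moment vectors $(\int x^l\chi)_{0\le l<m}$ form a convex cone, and this cone is all of $\mathbb R^m$. Otherwise some non-zero polynomial $P$ of degree less than $m$ would satisfy $Ph\ge0$ on $(x_0,x_1)$, and $P$ would vanish at every $\zeta_i$. Adding a suitable $\chi$ to $h$, we may therefore assume that $h$ has the required orthogonality. We still have $h'=g$ near all the zeros of $h$. Hence $\lambda:=(g-h')/h$, extended by $0$, is smooth, and the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} R. Ait-Haddou, \emph{Dimension elevation in M\"untz spaces: a new emergence of the M\"untz condition}, J. Approx. Theory 181 (2014), 6--17.

\bibitem{AHM1} R. Ait-Haddou, M.-L. Mazure, \emph{Approximation by M\"untz spaces on positive intervals}, C. R. Math. Acad. Sci. Paris 351 (2013), 849--852.

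\bibitem{AHM2} R. Ait-Haddou, M.-L. Mazure, \emph{Approximation by Chebyshevian Bernstein operators versus convergence of dimension elevation}, Constr. Approx. 43 (2016), 425--461.

\bibitem{AHMR} R. Ait-Haddou, M.-L. Mazure, H. Render, \emph{Nested sequences of rational spaces: Bernstein approximation, dimension elevation, and P\'olya-type theorems on positive polynomials}, hal-01360889.

\bibitem{AKRexp} J. M. Aldaz, O. Kounchev, H. Render, \emph{Bernstein operators for exponential polynomials}, Constr. Approx. 29 (2009), 345--367.

\bibitem{AKR} J. M. Aldaz, O. Kounchev, H. Render, \emph{Shape preserving properties of generalized Bernstein operators on Extended Chebyshev spaces}, Numer. Math. 114 (2009), 1--25; arXiv:0805.1614.

\bibitem{Ba} Yu. Baryshnikov, \emph{GUEs and queues}, Probab. Theory Related Fields 119 (2001), 256--274.

\bibitem{dBF} C. de Boor, G. J. Fix, \emph{Spline approximation by quasiinterpolants}, J. Approx. Theory 8 (1973), 19--45.

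\bibitem{HW} I. I. Hirschman, D. V. Widder, \emph{Generalized Bernstein polynomials}, Duke Math. J. 16 (1949), 433--438.

\bibitem{KS} S. Karlin, W. J. Studden, \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}, Interscience, New York, 1966.

\bibitem{LK} W. A. J. Luxemburg, J. Korevaar, \emph{Entire functions and M\"untz--Sz\'asz type approximation}, Trans. Amer. Math. Soc. 157 (1971), 23--37.

\bibitem{MSS} A. W. Marcus, D. A. Spielman, N. Srivastava, \emph{Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of Math. 182 (2015), 327--350.

\bibitem{Ma} M.-L. Mazure, \emph{Bernstein-type operators in Chebyshev spaces}, Numer. Algorithms 52 (2009), 93--128.

\bibitem{MM} E. Meckes, M. Meckes, \emph{Spectral measures of powers of random matrices}, Electron. Commun. Probab. 18 (2013), no. 78.

\bibitem{Ol} G. Olshanski, \emph{Projections of orbital measures, Gelfand--Tsetlin polytopes, and splines}, J. Lie Theory 23 (2013), 1011--1022.

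\bibitem{Pr} C. J. Preston, \emph{A generalization of the FKG inequalities}, Comm. Math. Phys. 36 (1974), 233--241.

\bibitem{Re} H. Render, \emph{Convergence of rational Bernstein operators}, arXiv:1206.4004.

\end{thebibliography}

\end{document}
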